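# Stationary Nonlinear Schrödinger Equation on Compact Graphs: Number of solutions and stable states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary cubic nonlinear Schrödinger equation (NLSE) is studied on a compact graph with $B$ bonds of arbitrary lengths and $b$ independent cycles. We count all of its complex solutions of large norm $M$. For repulsive and for attractive nonlinearity, their number in a wide range of eigenvalues is asymptotic to $cM^{(B+b)/2}$, with $0<c<\infty$. In the repulsive case we also count the stable solutions. Their number is asymptotic to $c_sM^{b/2}$, where $c_s$ is the volume of an explicit set. Star, tree and loop graphs are given as examples.

PACS: 05.45.Yv, 03.75.-b, 42.65.Tg.

## I. Introduction

The cubic NLSE governs Bose–Einstein condensates and light in Kerr media, and its solutions on the line have long been known [1]. On a finite interval the stationary states are elliptic functions, ordered by their number of nodes [2]. Branched traps and waveguides lead to the same equation on a graph (see the review [3]), where no such ordering is available.

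Sobirov, Sabirov and Matrasulov [4] posed the stationary problem on graphs with finite bonds and bond-dependent nonlinearity. They found normalized elliptic solutions on star, tree and loop graphs. These solutions are real up to a constant phase, and they require special relations among the lengths or the nonlinearity coefficients.

Gnutzmann and Waltner [5] later reduced the problem on any graph to finitely many equations and developed a perturbation theory for them. Band, Gnutzmann and Krueger [6] constructed solutions on stars with prescribed nodal counts, and pointed out that the full solution set is far from understood. Variational methods give infinitely many normalized solutions in the attractive case [7,8] and multiplicity results in the repulsive case [9]. Edge-localized states of large norm were constructed in [10], and positive solutions on compact stars were counted in [11]. To our knowledge, none of these works determines how the total number of solutions grows, or how many of them are stable.

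In this work we answer the first question for both signs of the nonlinearity, and the second for the repulsive sign. No relation among the lengths is assumed. On a graph with cycles, almost all solutions turn out to carry current, so the real solutions are a vanishing fraction of the total. The count rests on lattice point estimates in o-minimal structures [14–16]. The stability result extends to graphs the Eckhaus criterion for a ring [12]. Volume counts of winding states have been used before for discrete oscillator networks [13].

The paper is organized as follows. Section II formulates the problem and the results. Section III describes all solutions by elliptic functions and integer labels. Section IV counts them, and Section V treats the stable ones. Section VI returns to the simplest graphs, and Section VII concludes.

## II. Time-independent NLSE on graphs

Let $\Gamma$ be a connected graph with $V$ vertices and $B$ oriented bonds $e$ of lengths $\ell_e$. Put $b=B-V+1$ and $D=B+b$. On each bond,
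$$-\psi_e''+\sigma\beta_e|\psi_e|^2\psi_e=\mu\psi_e,\qquad \beta_e>0,\quad \mu\in\mathbb R,$$
where $\sigma=1$ is the repulsive case and $\sigma=-1$ the attractive one.

We use the boundary conditions of [4]. At end vertices $\psi=0$. At each branching vertex (degree at least two), $\sqrt{\beta_e}\psi_e$ is continuous and $\sum\beta_e^{-1/2}\partial\psi_e=0$, with derivatives taken into the bonds. With $\phi=\sqrt{\beta_e}\psi_e$, $w_e=1/\beta_e$ and $\int_\Gamma=\sum_ew_e\int_0^{\ell_e}$, the problem becomes
$$-\phi''+\sigma|\phi|^2\phi=\mu\phi,\qquad \sum_{e\ni v}w_e\partial\phi_e(v)=0,\qquad \int_\Gamma|\phi|^2=M,\tag{1}$$
with $\phi$ continuous. A solution is called a *state*. Norm $M$ is equivalent to the unit norm of [4] with every $\beta_e$ multiplied by $M$.

We make three assumptions:

- No bond joins a vertex to itself. Multiple bonds are allowed.
- The two bonds at a vertex of degree two have different $\beta_e$. Otherwise that vertex would be fictitious.
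- $D\ge3$. This excludes only chains of one or two bonds.

The density is $u=|\phi|^2$, and the current $J_e=\operatorname{Im}(\bar\phi\phi')$ is constant on each bond. Let $\gamma_{ie}\in\{0,\pm1\}$, $i=1,\dots,b$, be the incidence numbers of the fundamental cycles of a spanning tree. Current conservation means that $w_eJ_e=\sum_it_i\gamma_{ie}$ for some $t\in\mathbb R^b$. Such currents are called *admissible*. They vanish on bridges, the bonds that lie on no cycle.

The *profile* of a state is $(\mu,u,J)$, with the $C^2$ topology for $u$ on each bond. If a state does not vanish at a branching vertex, its profile determines it up to a constant phase. Let $N(M,\Lambda)$ be the number of connected components of the set of profiles with norm $M$ and $\mu\le\Lambda^2$.

**Theorem 1.** *For $\sigma=\pm1$ there is a constant $0<c<\infty$, given by Eq. (13), such that*
$$N(M,\Lambda)=(c+o(1))\,M^{(B+b)/2}+O(\Lambda)\qquad\text{as } M\to\infty,\ \ \Lambda/\sqrt M\to\infty .$$
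*All but $o(M^{D/2})+O(\Lambda)$ of the components are isolated profiles with nonzero current on every bond that lies on a cycle.*

In particular, $N\sim cM^{D/2}$ whenever $\sqrt M\ll\Lambda\ll M^{D/2}$. The linear problem has only $O(\Lambda)$ eigenvalues in this range.

For $\sigma=1$, call a state *stable* if it is a strict local minimum in $H^1$, up to a constant phase, of
$$\mathcal E=\int_\Gamma\left(|\phi'|^2+\tfrac12u^2\right)$$
at fixed norm. Let $\Omega$ be the set of pairs $(\mu,J)$ with $\mu>0$, $J$ admissible and $27J_e^2<4\mu^3$ for all $e$. On its closure, with the origin removed, let $u_e$ be the root of $u^2(\mu-u)=J_e^2$ in $[2\mu/3,\mu]$, and let $q_e=J_e/u_e$. Define
$$\Psi(\mu,J)=\Big(\sum_ew_e\ell_eu_e,\ \Big(\frac1{2\pi}\sum_e\gamma_{ie}\ell_eq_e\Big)_{i\le b}\Big),\qquad \mathcal K=\{y\in\mathbb R^b:(1,y)\in\Psi(\Omega)\}.\tag{2}$$

**Theorem 2.** *Let $\sigma=1$. The set $\mathcal K$ is bounded, open and nonempty. Up to constant phases, the number of stable states of norm $M$ is*
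$$(\operatorname{Vol}\mathcal K+o(1))\,M^{b/2}.$$
*For compact $\mathcal K'\subset\mathcal K$ and large $M$, each $m\in\mathbb Z^b\cap\sqrt M\,\mathcal K'$ is the vector of winding numbers of exactly one stable state. On a tree there is exactly one stable state for large $M$.*

Below, $R=\sqrt M\ge1$, and $C$ denotes constants that depend only on the graph and the $\beta_e$.

## III. Solution of the time-independent NLSE

### A. Solutions on a bond

The quantity $H=|\phi'|^2+\mu u-\sigma u^2/2$ is constant on a bond. With $p=u'/2$ we have
$$p^2=Q(u):=\tfrac\sigma2u^3-\mu u^2+Hu-J^2,\qquad u'=2p,\qquad p'=Q'(u).\tag{3}$$
A trajectory of (3) is an equilibrium, a closed curve (an *oval*), or an open arc with at most one turning point.

A cubic has at most one oval. On it, $u$ oscillates between simple roots $0\le u_1<u_2$. The third root satisfies $u_3>u_2$ if $\sigma=1$ and $u_3\le0$ if $\sigma=-1$. Moreover,
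$$u_1+u_2+u_3=2\sigma\mu,\qquad 2J^2=u_1u_2|u_3| .\tag{4}$$
The solution is
$$u=u_1+(u_2-u_1)\sin^2s,\qquad dx=\sqrt2\,|u_3-u|^{-1/2}ds,\tag{5}$$
so $u$ is an affine function of $\operatorname{sn}^2$, as in [2,5]. One period $T$ corresponds to $0\le s\le\pi$.

The phase increment over an interval $I$ is $\Delta(I)=\int_IJ/u$ if $J\neq0$. If $J=0$, it is $\pi$ times the number of zeros of $\phi$ inside $I$. We set $\Delta=0$ if $\phi\equiv0$. On an oval, let $\bar u$ and $\bar q$ be the mean density and the mean phase increment per unit length.

**Lemma 1.** *On an oval, for every interval $I$,*
$$\Big|\int_I(u-\bar u)\Big|\le\pi\sqrt{2u_2},\qquad |\Delta(I)-\bar q|I||\le\pi .$$

*Proof.* If $g\ge0$ is $T$-periodic with mean $\bar g$, then $|\int_I(g-\bar g)|\le\int_0^Tg$. For $\sigma=1$ take $g=u_2-u$ and $g=|J|(1/u-1/u_2)$. For $\sigma=-1$ take $g=u$ and $g=|J|/u$.

By (5), the first choice gives $\int_0^Tg\le\pi\sqrt{2u_2}$ for either sign. By (4) and (5), the second gives
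$$\int_0^Tg\le\int_0^\pi\frac{\sqrt{u_1u_2}}{u}\,ds=\pi .$$
For $\sigma=1$ we used $1-u/u_2\le\sqrt{1-u/u_3}$. If $J=0$, the zeros are absent or equally spaced, and the second claim is immediate. ∎

The real and imaginary parts of $\phi$ solve $f''+(\mu-\sigma u)f=0$. For $\phi\not\equiv0$, Sturm's comparison theorem therefore gives
$$|I|\sqrt{\min(\mu-\sigma u)_+}-2\pi\le|\Delta(I)|\le|I|\sqrt{\max(\mu-\sigma u)_+}+2\pi .\tag{6}$$

### B. Matching at the vertices

A *datum* consists of $\mu$, constants $H_e$, admissible currents $J_e$, vertex densities $u_v\ge0$, and numbers $p_{ev}$ with $p_{ev}^2=Q_e(u_v)$ for each end of each bond. Here $p_{ev}$ represents half the derivative of $u$ into $e$. We require:

1. $u_v=0$ at end vertices, and $H_e\ge0$ whenever $e$ meets a vertex with $u_v=0$.
2. $\sum_ew_ep_{ev}=0$ at each branching vertex with $u_v>0$.
3. At each branching vertex with $u_v=0$ there are angles $\eta_{ev}\in[0,2\pi]$ with $\sum_ew_e\sqrt{H_e}\exp(i\eta_{ev})=0$.

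At all other vertices put $\eta_{ev}=0$. A profile and its datum determine each other continuously.

Let $e$ run from $v$ to $v'$, and let $\tau_e\ge0$ be the least time in which (3) carries $(u_v,p_{ev})$ to $(u_{v'},-p_{ev'})$. A datum belongs to a state of norm $M$ exactly when there are integers $n_e\ge0$ and $m_i$, and a choice of the angles $\eta$, such that
$$\ell_e=n_eT_e+\tau_e,\qquad \sum_e\gamma_{ie}(\Delta_e+\eta_{ev}-\eta_{ev'})=2\pi m_i,\qquad \int_\Gamma u=M.\tag{7}$$
On an open arc we put $n_e=0$ and omit $n_eT_e$. At an equilibrium we put $n_e=0$, and the first equation is replaced by the coincidence of the two points.

Indeed, the first equation fixes $\phi$ on $e$ up to a constant phase. Let $\zeta_{ev}$ be the limit of $\phi/|\phi|$ at $v$ along $e$, so that $\zeta_{ev'}=\exp(i\Delta_e)\zeta_{ev}$. (It is arbitrary if $\phi\equiv0$ on $e$.) The vertex conditions say that $\zeta_{ev}=\exp i(\chi_v+\eta_{ev})$ for some numbers $\chi_v$. Such numbers exist exactly when the cycle equations hold. We call $(n,m)\in\mathbb Z^D$ a *label* of the profile.

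"Definable" will mean definable in the o-minimal structure $\mathbb R_{\rm an,exp}$. We use the following known facts.

- **(O1)** Convergent integrals of semialgebraic functions are definable functions of their parameters [15].
- **(O2)** Definable sets and maps admit $C^1$ cell decompositions, curve selection and the usual dimension theory. The members of a definable family have a uniformly bounded number of connected components [14].
- **(O3)** If the members of a definable family in $\mathbb R^D$ lie in balls of radius $O(R)$, the number of lattice points in each equals its volume plus $O(R^{D-1})$ [16].
- **(O4)** A bounded definable set of dimension $d$ is a finite union of Lipschitz images of a $d$-dimensional cube [16, Sec. 3].

**Lemma 2.** *The profiles with a given norm and label form at most $C$ connected components. A uniform bound also holds when a further definable condition, possibly with parameters, is imposed.*

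*Proof.* The type of a trajectory, and whether one point is reached from another, are semialgebraic conditions on the datum. Over a period or an incomplete period, the time, $\int u$ and $\int J/u$ are sums of at most three integrals of
$$\frac{du}{2\sqrt Q},\qquad \frac{u\,du}{2\sqrt Q},\qquad \frac{J\,du}{2u\sqrt Q}$$
between semialgebraic limits. They are definable by (O1). The number of zeros on an incomplete period is semialgebraic. On a whole bond each of these quantities equals $n_e$ times its value on a period, plus its value on the remainder. Equilibria give rational expressions. Thus (7) defines a definable family with parameters $(n,m,M)$, and (O2) applies. ∎

### C. Case of repulsive nonlinearity

At a maximum of $u$ we have $u''\le0$. This includes a maximum at a branching vertex, where condition 2 forces all the derivatives to vanish. Since $u''=2|\phi'|^2+2u(u-\mu)$, it follows that $u\le\mu$. On an oval, $u_2<\mu$ by (4). Hence $H_e\ge\mu u/2$.

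Multiplying (1) by $\bar\phi$ and integrating gives $\int_\Gamma|\phi'|^2\le\mu M$. Therefore $\sum w_e\ell_eH_e\le2\mu M$, and
$$H_e\le C\mu M,\qquad u\le CM,\qquad u_2\le CM .\tag{8}$$

### D. Case of attractive nonlinearity

Put $\mu_-=\max(-\mu,0)$. The only open arc in $u\ge0$ is the soliton. It has $J=H=0$, no zeros, and $u\le2\mu_-$. A constant density is at most $CM$.

On an oval with $u_2>4\mu_-$, Eq. (4) gives $|u_3|\ge u_2/2$. Then (5) yields
$$T\le2\pi/\sqrt{u_2},\qquad \bar u\ge u_2/4 .\tag{9}$$
Either $T>\ell_e$ and $u_2\le C$, or $M\ge w_e\ell_e\bar u/2$. Together with (8), this shows that for both signs
$$u\le C(M+\mu_-),\qquad u_2\le C(M+\mu_-).\tag{10}$$

Finally, let $\mu=-\lambda^2<0$. On an oval, (4) gives $u_2\ge\lambda^2$ and $|u_3|\le2u_2$. Hence
$$\int_0^Tu\ge\pi\sqrt{u_2/6}\ge\lambda .\tag{11}$$

## IV. Number of solutions

### A. A counting lemma

**Lemma 3.** *Let $Y$ be definable of dimension at most $D$, and let $F:Y\to\mathbb R^D$ be bounded and definable. Let $G_R:Y\to\mathbb R^D$ be a uniformly bounded definable family, and put $\Phi_R=RF+G_R$. Then only $O(R^{D-1})$ lattice points have infinite preimage under $\Phi_R$. The preimages of the other lattice points contain in total*
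$$R^D\int\#F^{-1}(y)\,dy+O(R^{D-1})$$
*points.*

*Proof.* The points with infinite preimage form a set of dimension less than $D$, so the first claim follows from (O3). Let $\nu_R(y)=\#\Phi_R^{-1}(y)$ where this is finite, and $\nu_R(y)=0$ elsewhere. By (O2), $\nu_R$ is uniformly bounded. Apply (O3) to the sets $\{\nu_R\ge j\}$, and then the area formula on $C^1$ cells:
$$\sum_{y\in\mathbb Z^D}\nu_R(y)=\int_Y|d\Phi_{R,1}\wedge\dots\wedge d\Phi_{R,D}|+O(R^{D-1}).$$

Expand the wedge product in powers of $R$. Each coefficient is a sum of Jacobians of maps whose components are taken from $F$ and $G_R$. These maps are uniformly bounded, and their finite fibres have uniformly bounded size. By the area formula, the integrals of the absolute Jacobians are $O(1)$. The coefficient of $R^D$ is the Jacobian of $F$. ∎

### B. The central range

Call a datum *oscillatory* if the two end points of every bond lie on an oval. Define
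$$P=\sum_ew_e\ell_e\bar u_e,\qquad F=\Big(\Big(\frac{\ell_e}{T_e}\Big)_e,\ \Big(\frac1{2\pi}\sum_e\gamma_{ie}\ell_e\bar q_e\Big)_i\Big).\tag{12}$$
These depend only on the invariants $(\mu,H,J)\in\mathbb R^{1+D}$.

The scaling $\phi\mapsto r\phi(r\,\cdot)$ acts on data. It multiplies $\mu$ and $P$ by $r^2$, and $F$ by $r$. Let $X$ be the set of oscillatory data with $P=1$, and let $\Sigma$ be the set of their invariants. Then $\dim\Sigma\le D$. The constant of Theorem 1 is
$$c=\int_{\mathbb R^D}\#\{z\in X:F(z)=y\}\,dy .\tag{13}$$

Every oscillatory profile is a unique $z\in X$ scaled by some $r>0$. Suppose that $J_e\neq0$ on all bonds other than bridges. Then $u_v>0$ at all vertices on cycles, and Eqs. (7) become
$$(n,m)=rF(z)+G(z),\qquad M=r^2+rS(z).\tag{14}$$
Here $G$ has the components
$$-\frac{\tau_e}{T_e}\qquad\text{and}\qquad\frac1{2\pi}\sum_e\gamma_{ie}\int_0^{\tau_e}\Big(\frac{J_e}u-\bar q_e\Big),$$
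and $S=\sum_ew_e\int_0^{\tau_e}(u-\bar u_e)$. By Lemma 1, $G$ is bounded. If some of these currents vanish, (14) still holds with $G$ replaced by a bounded term.

Fix a large $\kappa$ and let $X_\kappa=\{z\in X:|\mu|<\kappa\}$. A profile is called *central* if it comes from $X_\kappa$. On $X_\kappa$ the root $u_2$ is bounded, by (4) if $\sigma=1$ and by (9) if $\sigma=-1$. Then $F$ and $S$ are bounded, by (5), (6) and Lemma 1.

The second equation in (14) has a unique positive root, and this root is $r=R+O_\kappa(1)$. The first equation thus takes the form
$$(n,m)=\Phi_R(z)=RF(z)+G_R(z),$$
with $G_R$ a uniformly bounded definable family.

We now remove an exceptional set of invariants. Fix a branching vertex and a choice of signs. For $u_v>0$, the equation $\sum\pm w_e\sqrt{Q_e(u_v)}=0$ determines any one $H_e$ at that vertex from the other variables. So its solution set has dimension at most $1+D$. The invariants that allow infinitely many $u_v$ therefore form a set of dimension at most $D$. So do the invariants with $J_e=0$ on some bond that is not a bridge.

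Both sets are invariant under scaling, so their union meets $\Sigma$ in a set $Z$ with $\dim Z<D$. By (O2) we may enlarge $Z$, keeping $\dim Z<D$, so that $\Sigma\setminus Z$ is a finite union of relatively open pieces. Over each piece, $X$ consists of finitely many disjoint continuous sheets on which $F$, $G$ and $S$ are continuous.

The labels of central profiles over $Z$ lie within $O_\kappa(1)$ of $R\,F(Z\cap\{|\mu|<\kappa\})$. By (O4) there are $O_\kappa(R^{D-1})$ such labels. By Lemma 2 these profiles form $O_\kappa(R^{D-1})$ components.

Apply Lemma 3 to the part $Y$ of $X_\kappa$ that lies over $\Sigma\setminus Z$. The infinite fibres contribute $O_\kappa(R^{D-1})$ components. The finite fibres give
$$c_\kappa R^D+O_\kappa(R^{D-1})\tag{15}$$
profiles, where $c_\kappa$ is (13) with $X_\kappa$ in place of $X$.

Each profile counted in (15) is isolated. A nearby profile is oscillatory, since ovals persist, and it comes from a nearby point of the same sheet. On that sheet $\Phi_R$ is continuous, so the two profiles have the same label. Since the fibre is finite, they coincide.

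### C. The remaining solutions

By Lemma 2 it suffices to count labels. In the second and third cases below, the constants do not depend on $\kappa$, provided $\kappa$ is large.

**First case:** $|\mu|\le\kappa M/2$. If the profile is oscillatory, (10) and Lemma 1 give $P=M+O_\kappa(R)$. It is then central for large $M$. Otherwise some $n_e$ is zero, and all entries of the label are $O_\kappa(R)$ by (5), (6) and (10). This leaves $O_\kappa(R^{D-1})$ labels.

**Second case:** $\mu=\lambda^2>\kappa M/2$. Every nonconstant density lies on an oval. For $\sigma=-1$ this follows from Sec. III D. For $\sigma=1$, the inequalities $\mu u-u^2/2\le H\le C\mu M$ confine the whole trajectory to $u\le CM$, where $Q$ is strictly concave.

By (4) and (10), $|u_3-u|=2\lambda^2+O(M)$. Hence (5) and (6) give, on each bond,
$$n_e=0\ \text{ or }\ n_e=\frac{\ell_e\lambda}{\pi}+O\Big(1+\frac M\lambda\Big),\qquad \Delta_e=0\ \text{ or }\ \Delta_e=\pm\ell_e\lambda+O\Big(1+\frac M\lambda\Big).$$
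For $\lambda\in[L,2L]$ the labels therefore lie in a bounded number of tubes of length $O(L)$ and width $O(1+M/L)$. These tubes contain $O(L(1+M/L)^{D-1})$ lattice points. Sum over dyadic $L$ between $\sqrt{\kappa M/2}$ and $\Lambda$. Since $D\ge3$, there are at most $C\kappa^{1-D/2}R^D+C\Lambda$ labels.

**Third case:** $\mu=-\lambda^2<-\kappa M/2$, so that $\sigma=-1$. A nonzero constant density would satisfy $u\ge\lambda^2$, which is incompatible with the norm. On ovals, (11) gives $n_e\le CM/\lambda$. The proof of Lemma 1 gives $|\Delta_e|\le\pi(n_e+1)$. There are thus at most $C(1+R/\sqrt\kappa)^D$ labels.

Combining the three cases with (15), for $\Lambda^2\ge2\kappa M$ and large $M$ we obtain
$$-O_\kappa(R^{D-1})\le N(M,\Lambda)-c_\kappa R^D\le C\kappa^{1-D/2}R^D+C\Lambda+O_\kappa(R^{D-1}).\tag{16}$$
Take $\kappa'>\kappa$ and $\Lambda=\sqrt{2\kappa'}R$. Comparing the lower bound for $\kappa'$ with the upper bound for $\kappa$ gives $c_{\kappa'}\le c_\kappa+C\kappa^{1-D/2}$. So $c_\kappa$ increases to the finite limit $c$. Letting $\kappa\to\infty$ in (16) proves Theorem 1, except for the positivity of $c$.

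### D. Positivity of the constant

It suffices to show that $F(X)$ contains an open set. Number the bonds so that $w_1\ge\dots\ge w_B$. At a branching vertex let $e_*$ be the last incident bond, and put
$$f_v(s)=w_{e_*}\sqrt{h_{e_*}-s}-\sum_{e\ni v,\ e\ne e_*}w_e\sqrt{h_e-s}.$$

Choose $h_e=1+\delta a_e$ with $0<a_1\ll a_2\ll\dots\ll a_B$. Then $f_v>0$ at $s=\min_{e\ni v}h_e$. Our assumption on vertices of degree two gives $w_{e_*}<\sum_{e\ni v,\,e\ne e_*}w_e$ at every branching vertex. Hence $f_v(0)<0$ for small $\delta$, and $f_v$ changes sign inside $(0,\min_{e\ni v}h_e)$.

Choose a small admissible current $j$ that vanishes only on bridges. Let $(h,j)$ vary in a small ball around these values, and set $\mu=1$, $H=\varepsilon h$, $J=\varepsilon j$. Since
$$Q_e(\varepsilon s)=\varepsilon^2\big(s(h_e-s)-j_e^2+O(\varepsilon)\big),$$
the sign changes persist for small $\varepsilon$. Thus an oscillatory datum exists for every point of the ball.

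Here $u_1+u_2=\varepsilon h+O(\varepsilon^2)$ and $u_3=2\sigma-u_1-u_2$. Expanding (5) gives, up to $O(\varepsilon^2)$,
$$\frac1{T_e}=\frac1\pi\Big(1-\frac{3\sigma\varepsilon}8h_e\Big),\qquad \bar u_e=\frac{\varepsilon h_e}2,\qquad \bar q_e=\frac{\pi\operatorname{sgn}j_e}{T_e}+\frac{\sigma\varepsilon}4j_e,$$
the last formula holding on bonds other than bridges.

The corresponding point of $F(X)$ is $y=F/\sqrt P$. Put $\tilde y_i=y_{B+i}-\frac12\sum_e\gamma_{ie}(\operatorname{sgn}j_e)\,y_e$. On $y_1>0$ use the coordinates $y_e/y_1$ ($2\le e\le B$), $\tilde y_i/y_1$ and $y_1^{-2}$. Subtract their limits at $\varepsilon=0$ and divide by $\varepsilon$. The resulting continuous functions of $(h,j)$ converge uniformly to nonzero multiples of
$$h_e-h_1,\qquad \sum_e\gamma_{ie}\ell_ej_e,\qquad \sum_ew_e\ell_eh_e .$$
This linear map is invertible, because the matrix $\sum_e\gamma_{ie}\gamma_{i'e}\ell_e/w_e$ is positive definite. By Brouwer's degree, the image of the ball has nonempty interior for small $\varepsilon$. Hence $c>0$, and Theorem 1 is proved. ∎

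## V. Stable solutions

In this section $\sigma=1$. The second variation of $\mathcal E-\mu\int_\Gamma u$ is
$$\mathcal A[h]=\int_\Gamma\Big(|h'|^2+(u-\mu)|h|^2+2(\operatorname{Re}\bar\phi h)^2\Big).$$
For a stable state, $\mathcal A\ge0$ on the hyperplane $\operatorname{Re}\int_\Gamma\bar\phi h=0$.

### A. Subsonic states

Call a state *subsonic* if $u^3>2J^2$ everywhere except at end vertices. With the local wave number $q=J/u$, this means $u>2q^2$.

Write $h=\phi(\alpha+i\vartheta)$ with $\alpha$ and $\vartheta$ real. For $h$ vanishing near the end vertices, integration by parts gives
$$\mathcal A[h]=\int_\Gamma\Big(u\alpha'^2+u\vartheta'^2+4J\alpha\vartheta'+2u^2\alpha^2\Big).\tag{17}$$
The vertex terms cancel by condition 2 and current conservation. By density and Fatou's lemma, a subsonic state has $\mathcal A\ge0$, with kernel $i\mathbb R\phi$. The associated operator has compact resolvent, so $\mathcal A$ is coercive on the complement of its kernel. Hence *every subsonic state is stable*.

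Next write
$$\mathcal E=\int_\Gamma\Big(\big((\sqrt u)'\big)^2+W(u,q)\Big),\qquad W=uq^2+\tfrac12u^2 .$$
The first term is convex in $u$, as in [17]. The Hessian of $W$ has determinant $2(u-2q^2)$, so $W$ is strictly convex on the convex set $u\ge2q^2$. The norm and the winding numbers are linear in $(u,q)$.

Join two subsonic states with the same norm and winding numbers by a segment in $(u,q)$. The energy is differentiable along it, since both states have simple zeros at the end vertices. It is strictly convex unless the segment is trivial, and it is stationary at both ends. Hence *the norm and the winding numbers determine a subsonic state up to a constant phase*.

The same argument applies to $\sum_ew_e\ell_eW(u_e,q_e)$, for which the numbers $(u_e,q_e)$ in (2) are a critical point under the linear constraints. It shows that $\Psi$ is injective on $\overline\Omega\setminus\{0\}$. By invariance of domain, $\Psi$ maps $\Omega$ homeomorphically onto an open set.

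The condition $\sum w_e\ell_eu_e=1$ bounds $\mu$ above and away from zero. So $\mathcal K$ is bounded and open, and it contains $0$. The set
$$\mathcal B=\{y:(1,y)\in\Psi(\partial\Omega\setminus\{0\})\}$$
is compact and disjoint from $\mathcal K$. It is semialgebraic of dimension less than $b$, and it is empty for a tree.

### B. Existence

For $(\mu,J)\in\Omega$ with $\mu$ large, consider
$$\rho''=g_e(\rho):=J_e^2\rho^{-3}-\mu\rho+\rho^3$$
with the vertex conditions of (1). The constant $\sqrt\mu$ is a supersolution. A subsolution is the constant $\sqrt{2\mu/3}$, replaced near each end vertex by the quarter wave of the sn solution that rises from $0$ to this value. Hence there is a solution $\rho$ between them.

It is unique in this range, because $u=\rho^2$ is a critical point of
$$\int_\Gamma\Big(\big((\sqrt u)'\big)^2-J^2/u-\mu u+u^2/2\Big),$$
which is strictly convex there. By compactness, $\rho$ depends continuously on $(\mu,J)$.

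Now use the parameters $(M\mu,R^3J)$, with $(\mu,J)$ in a compact subset of $\Omega$, and rescale lengths by $R$. Far from the vertices, any limit is a solution of $\rho''=g_e(\rho)$ on the whole line with $2\mu/3\le\rho^2\le\mu$. In this range $g_e$ is strictly increasing. The maximum principle then gives $\rho^2\equiv u_e$.

Consequently the continuous map
$$(\mu,J)\mapsto\Big(\frac1M\int_\Gamma\rho^2,\ \Big(\frac1{2\pi R}\sum_e\gamma_{ie}\int_0^{\ell_e}\frac{R^3J_e}{\rho^2}\Big)_i\Big)$$
converges to $\Psi$ uniformly on compact sets. By Brouwer's degree, its image contains $\{1\}\times\mathcal K'$ for large $M$. At the value $(1,m/R)$ with $m\in\mathbb Z^b$, the phase defined by $\theta'=R^3J/\rho^2$ is single valued modulo $2\pi$. Then $\rho\exp(i\theta)$ is a subsonic state with norm $M$ and winding numbers $m$.

### C. Absence of other stable states

Take a sequence of stable states with $M\to\infty$. Since $u\le\mu$, we have $\mu\ge M/C$. Also $\mu\le CM$. Otherwise, by (8), $\mathcal A$ would be negative on a two-dimensional space.

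Rescale so that $\mu=1$. Then $|\phi|\le1$, and the lengths and the norm are of order $R$. Around any sequence of points, a subsequence converges locally in $C^1$. The limit is a solution on a line, on a half-line with a Dirichlet end, or on a star of half-lines.

The limit satisfies $\mathcal A[h]\ge0$ for every compactly supported $h$. Indeed, $h-t\phi$ lies in the constraint hyperplane for some $t=O(1/R)$. Since $\mathcal A[\phi]=O(R)$ and $\mathcal A[\phi,h]=O(1)$, this correction changes $\mathcal A$ by $O(1/R)$.

We apply the classical test with symmetry modes. Let $[x_0,\infty)$ be a ray of the limit graph, where $x_0$ is not a Dirichlet end, and suppose $u'(x_0)=0$. Put
$$h=\phi'-iq(x_0)\phi\quad\text{if }u(x_0)>0,\qquad h=i\phi\quad\text{if }u(x_0)=0 .$$
This is a bounded solution of the linearized equation, and $h(x_0)=0$.

Extend $h$ by zero, and multiply it by cutoffs $\chi_L$ that decrease from $1$ to $0$ on $[L,2L]$. Then $\mathcal A[\chi_Lh]=w_e\int\chi_L'^2|h|^2\to0$. By the Cauchy–Schwarz inequality, $\mathcal A[\chi_Lh,g]\to0$ for every test function $g$. This forces $h'(x_0)=0$, so $h\equiv0$ and $u$ is constant on the ray.

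Thus on each half-line $u$ is either constant or has nonvanishing derivative, except at a Dirichlet end. In both cases $u$ tends to a limit $u_\infty$. Translates of $\phi$ then converge along a subsequence to zero or to a plane wave, again with $\mathcal A\ge0$.

The zero solution violates this inequality. A plane wave has $u_\infty^2(1-u_\infty)=J^2$. Insert $\alpha=f'$ and $\vartheta=-2Jf/u_\infty$ in (17), with $f$ slowly varying. This gives $u_\infty^3\ge2J^2$, that is, $u_\infty\ge2/3$. The three kinds of limit are therefore as follows.

- On a line, $u$ is monotone and its two limits solve the same equation in $[2/3,1]$. So $u$ is constant.
- On a star, $u_v\ge\min_eu_{e,\infty}$, since otherwise all derivatives at the vertex would be positive. So $u\ge2/3$ everywhere.
- On a half-line, $\phi$ has a simple zero at the end and no other zero.

Return to the original variables. For large $M$, a stable state vanishes only at end vertices, and $u\ge(2/3-o(1))\mu$ on every bond with nonzero current. Along a subsequence, $(\mu/M,J/R^3)$ converges to a point $(\mu_*,J_*)\in\overline\Omega$. By dominated convergence,
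$$(1,m/R)\to\Psi(\mu_*,J_*).$$

If $m/R$ stays at a distance at least $\delta>0$ from $\mathcal B$, then $(\mu_*,J_*)\in\Omega$. For large $M$ the state is then subsonic and $m/R\in\mathcal K$. By Sec. V A it is the only stable state with these winding numbers.

It remains to show that every other $m$ carries at most $C$ stable states. First, $n_e\le4$ for a stable state. Otherwise the bond contains four consecutive interior maxima $x_0<x_1<x_2<x_3$ of $u$. The function $\phi'-iq(x_0)\phi$ vanishes at all four. Its restrictions to $[x_0,x_1]$ and $[x_2,x_3]$ span a plane on which $\mathcal A=0$. A nonzero element of this plane lies in the constraint hyperplane and minimizes $\mathcal A$ there. It must then be $C^1$ inside the bond, whereas its derivative jumps.

Second, a stable profile is isolated among the profiles with the same norm and label. If it were not, curve selection would give a curve of states issuing from it. Along this curve $d\mathcal E=\mu\,dM=0$, which contradicts strict minimality. Lemma 2 now bounds the number of stable states for each $m$.

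The lattice points $m$ with $\operatorname{dist}(m/R,\mathcal B)<\delta$ number $O(\delta R^b+R^{b-1})$. Also $\#(\mathbb Z^b\cap R\mathcal K)=(\operatorname{Vol}\mathcal K+o(1))R^b$. Let $\delta\to0$, and let the sets $\mathcal K'$ of Sec. V B exhaust $\mathcal K$. This proves Theorem 2. ∎

## VI. Simplest graphs

### A. Star graph

For three bonds, $D=3$. The constant (13) is explicit when $\sigma=1$ and all $w_e=w$. Then $J=0$, and the density on bond $e$ is a multiple of $\operatorname{sn}^2$ with modulus $k_e$. We have $\sqrt{H_e}=\sqrt2\,\mu k_e/(1+k_e^2)$.

Suppose $H_1>H_2>H_3$, and put $s=\mu u_v-u_v^2/2$ at the centre. For $u_v>0$, condition 2 is equivalent to
$$H_1-H_2-H_3+s=2\sqrt{(H_2-s)(H_3-s)} .$$
The left side increases with $s$ and the right side decreases. So there is a root in $(0,H_3)$ exactly when the $\sqrt{H_e}$ satisfy the strict triangle inequalities, and this root is unique. It gives two data, with opposite signs of all the $p_{ev}$. Under the same inequalities, condition 3 gives one more datum, with $u_v=0$. Hence
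$$c=3\int_{\mathcal T}\Big|\det\frac{\partial F}{\partial k}\Big|\,d^3k,\qquad F_e=\frac{\ell_e}{2K(k_e)\sqrt{(1+k_e^2)P_0}},\qquad P_0=2w\sum_e\ell_e\frac{1-E(k_e)/K(k_e)}{1+k_e^2}.$$
Here $K$ and $E$ are the complete elliptic integrals. The region $\mathcal T\subset(0,1)^3$ is the set where the numbers $k_e/(1+k_e^2)$ satisfy the triangle inequalities.

Asymptotically, two thirds of the profiles belong to real states. The remaining third vanish at the centre and have three different constant phases on the three bonds.

### B. Tree graph

The tree of [4] has nine bonds, so its number of profiles grows as $M^{9/2}$. In the repulsive case exactly one of them is stable when $M$ is large.

### C. Graph with loops

The loop graph of [4] has outer bonds $1,4$ and a cycle formed by bonds $2,3$. Its number of profiles grows as $M^{5/2}$, and almost all of them carry a circulating current.

Let $\sigma=1$ and $\beta_2=\beta_3$. The end points of the interval $\mathcal K$ correspond to $q_2^2=q_3^2=\mu/3$. The number of stable states is therefore asymptotic to
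$$\frac{(\ell_2+\ell_3)\sqrt M}{\pi\sqrt{3(w_1\ell_1+w_4\ell_4)+2w_2(\ell_2+\ell_3)}} .$$

## VII. Conclusions

We have described all stationary states of the cubic NLSE on compact graphs by elliptic functions and integer labels, for arbitrary bond lengths. For both signs of the nonlinearity, their number grows as $M^{(B+b)/2}$. Each bond contributes one integer, the number of density oscillations, and each cycle contributes another, the winding number. In the repulsive case stability eliminates the integers of the first kind and leaves $(\operatorname{Vol}\mathcal K+o(1))M^{b/2}$ states.

Both laws are asymptotic in the norm, or equivalently in the strength of the nonlinearity, and we have not estimated the rate of convergence. Bonds that join a vertex to itself, and the stable states of the attractive equation, have not been treated.
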